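# The Sharp Sampling Threshold of Spectral Compressed Sensing off the Grid

Claude

*Autonomous unpublished manuscript*

## Abstract

An array with $n$ entries that is a sum of $r$ complex sinusoids can be recovered from a few random entries by minimizing the nuclear norm of its multi-fold Hankel matrix. This is the EMaC program of Chen and Chi. Its known guarantees are sufficient conditions with unspecified constants and extra logarithmic factors. We locate its phase transition. For random off-grid frequencies in any fixed dimension $K$, arbitrary amplitudes, and samples drawn from a density $p$, EMaC succeeds above $c(p)\,r\log(n/r)$ samples and fails below. The constant $c(p)$ is given by a variational formula. The result holds for $\log n\le r\le n^{1-\epsilon}$ without any separation condition. It extends to all $r=o(n)$ once a vanishing fraction of overcrowded frequencies is removed. For the triangular density, $c(p)=1$, which matches the threshold for Gaussian measurements of a signal on a known grid. For uniform sampling, $1.112^K\le c(p)\le 1.125^K$.

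## 1. Introduction

Signals in radar, spectroscopy and array imaging are often sums of a few sinusoids, and every time-domain sample has a cost. Compressed sensing (Candès, Romberg and Tao, 2006) reduces this cost when the frequencies lie on a known grid. Physical frequencies do not. Chen and Chi (2013) avoided the grid by arranging the data in a low-rank Hankel matrix and completing it by nuclear norm minimization. They called the method enhanced matrix completion (EMaC).

Their experiments with random frequencies show an abrupt transition from failure to success as the number of samples grows. Their theorem places it below a multiple of $r\log^2 n$, but does not locate it. So it has not been known how many samples the method needs, where they should be taken, or whether leaving the grid costs any samples at all.

This paper answers these questions asymptotically for $r=o(n)$.

- **The transition is at $c(p)\,r\log(n/r)$ samples.** We prove success above this value and failure below it. Since the logarithm is $\log(n/r)$, the result also gives recovery when $r$ is a small constant fraction of $n$.
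- **Leaving the grid is free to first order.** If the samples are uniformly random entries of the Hankel matrix, then $c(p)=1$. Total variation minimization over all frequencies cannot do better.
- **Uniform sampling of the data is strictly suboptimal.** It costs between 11.2% and 12.5% more samples per dimension. The loss comes from damped exponentials, which the Hankel nuclear norm treats like sinusoids.

## 2. Connection to Prior Art

Chen and Chi (2013) proved recovery from $O(r\log^2n)$ samples under three incoherence conditions. Their journal paper (2014) needs one condition and $O(r\log^4n)$ samples. Tang et al. (2013) obtained $O(r\log r\log n)$ samples for atomic norm minimization, with separated frequencies and random phases. Xu et al. (2017) showed that Hankel completion can succeed without separation. Bounds that are nearly linear in $r$ are known for other measurement models (Cai et al., 2016; Wu et al., 2026). None of these results identifies a threshold.

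Sharp thresholds are classical for Gaussian measurements (Donoho and Tanner, 2009; Amelunxen et al., 2014). A real $r$-sparse vector needs about $2r\log(n/r)$ of them. The complex counterpart is $r\log(n/r)$ (Maleki et al., 2013). For structured measurements on a grid, Dudeja, Sen and Lu (2022) proved universality for strongly convex programs. Z. Chen et al. (2026) proved exact recovery at linear sparsity on random supports, with an unspecified constant. To our knowledge, no sharp sample threshold was known for off-grid recovery from time samples.

Our proof uses several earlier ideas.

- Frequency localization of trace-class Hankel operators goes back to Peller (1980) and Rochberg (1987). We need a version that loses no constant factor.
- Sen and Virág (2013) found that the norm of a random Toeplitz matrix is governed by a local variational problem. Our constant arises in a similar way.
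- Lemma 5 is a form of the golfing scheme of Gross (2011). Z. Chen et al. (2026) also use independent batches to approximate a random sparse vector.
- Lemma 3 uses Turán-type estimates as in X. Chen et al. (2016), band-limited majorants as in Moitra (2015), and relative perturbation of polar factors as in Li (1997).
- The converse adapts the classical Riesz product.

Section 3 gives the model and Section 4 the results. Section 5 evaluates the constant, and Section 6 compares EMaC with total variation minimization. Section 7 concludes. The remaining proofs are in the Appendix.

## 3. Model and Algorithm

### 3.1 Frequency Model and Problem Setup

Fix $K\ge1$. For an odd integer $k$, let
$$\mathcal I=\{a\in\mathbb Z^K:|a|_\infty<k/2\},\qquad \mathcal T=\mathcal I+\mathcal I,\qquad N=k^K,\qquad n=|\mathcal T|=(2k-1)^K .$$
Data arrays are indexed by $\mathcal T$. Write $e_f(t)=e^{2\pi i\langle f,t\rangle}$ for $f\in\mathbb T^K=\mathbb R^K/\mathbb Z^K$. All limits are taken as $k\to\infty$ with
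$$r\ge\log n,\qquad r/n\to0 .$$
Put $L=\log(n/r)$, so that $L\to\infty$ and $L\le r$. "With high probability" (w.h.p.) means with probability tending to one.

Draw $f_1,\dots,f_r$ independently and uniformly from $\mathbb T^K$. Let $d_1,\dots,d_r$ be arbitrary deterministic nonzero complex numbers. They may depend on $k$, and their dynamic range is unrestricted.

Put $\Delta=(n/r)^{1/(2K)}$. Link two frequencies if their $\ell_\infty$ distance is at most $\Delta/k$, and call the connected components *clusters*. For $J\in\{1,2,\dots,\infty\}$, the signal is
$$x=\sum_{j:\ f_j\text{ lies in a cluster of size}\le J} d_je_{f_j}.$$
We assume one of the following.

- **Independent model:** $J=\infty$, and $r\le n^{1-\epsilon_0}$ for a fixed $\epsilon_0>0$.
- **Pruned model:** $J$ is fixed and finite.

The expected number of linked pairs is $O(r\sqrt{r/n})=o(r)$, so pruning removes a vanishing fraction of the frequencies. The choice $J=1$ gives separated frequencies.

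Let $D=[-1,1]^K$, and let $w(\tau)=\prod_i(1-|\tau_i|)$ be the *triangular density*. A continuous probability density $p$ on $D$ is *regular* if $p\ge c_0w$ for some $c_0>0$ and
$$\liminf_{\kappa\uparrow1}\ \inf_{|\tau|_\infty<1}p(\kappa\tau)/p(\tau)\ge1 .$$
Every continuous positive density on $D$ is regular, and so is $w$.

We observe $x$ on $\Omega=\{t_1,\dots,t_m\}$. The $t_i$ are independent of each other and of the frequencies, with law $p_n(t)\propto p(t/k)$ on $\mathcal T$. Thus $Np_n(t)=(1+o(1))p(t/k)$ uniformly, and $p_n\le C/n$.

### 3.2 Enhanced Matrix Completion

The normalized enhanced matrix of an array $h$ is the $K$-fold Hankel matrix
$$\mathcal Hh=N^{-1}(h_{a+a'})_{a,a'\in\mathcal I}.$$
We have $\mathcal He_f=u_fu_f^T$, where $u_f=N^{-1/2}(e_f(a))_{a\in\mathcal I}$ is a unit vector. The program is
$$\text{(EMaC)}\qquad\text{minimize }\|\mathcal Hz\|_*\quad\text{subject to }z|_\Omega=x|_\Omega .$$
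For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the operator, Frobenius and nuclear norms, and $\langle A,B\rangle=\operatorname{tr}A^*B$. Sampling with $p=w$ is the same as reading uniformly random entries of $\mathcal Hx$.

### 3.3 Noisy Data

Given observations $x^{\rm o}$ and a noise level $\delta$, EMaC-Noisy minimizes $\|\mathcal Hz\|_*$ subject to $\|z-x^{\rm o}\|_{\ell_2(\Omega)}\le\delta$.

## 4. Main Results

### 4.1 The Threshold Constant

For a smooth function $\phi$ and $0<\kappa\le1$, let $\mathcal H_\kappa\phi$ be the operator on $L^2(\kappa D/2)$ with kernel $\phi(\alpha+\alpha')$. Let $\nu_\kappa(\phi)$ be its nuclear norm, which is nondecreasing in $\kappa$. Put $\nu=\nu_1$ and $w_\kappa(\tau)=\prod_i(\kappa-|\tau_i|)_+$.

On $D$, the function $\phi$ is an absolutely convergent sum of exponentials, and each exponential gives a rank-one operator. Hence $\nu$ is bounded by a $C^j$ norm for some $j$, and
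$$\|\mathcal H\phi(\cdot/k)\|_*\to\nu(\phi),\qquad\int w_\kappa|\phi|^2\le\nu_\kappa(\phi)^2,\qquad w_\kappa(\tau)|\phi(\tau)|\le\nu_\kappa(\phi).\tag{1}$$
The first statement follows by discretizing each exponential. The second compares the Hilbert–Schmidt and nuclear norms. The third pairs $\mathcal H_\kappa\phi$ with the partial isometry induced by $\alpha\mapsto\tau-\alpha$.

**Definition 1.** A function $\ell\in L^1(D)$ is an *admissible profile* if $\int\ell=1$ and $|\int\ell\phi|\le\nu(\phi)$ for all smooth $\phi$. Set
$$\sigma(\ell)^2=\sup_{\nu(\phi)\le1}\int_D\frac{|\ell\phi|^2}{p},\qquad c(p)=\inf_{\ell\text{ admissible}}\sigma(\ell)^2 .$$

The profile $\ell$ is the time envelope of a dual certificate at a true frequency. Sampling spreads noise from the certificate to all other frequencies. The number $\sigma(\ell)^2$ measures the variance of that noise in its worst direction $\phi$.

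### 4.2 Theoretical Guarantees

**Theorem 1.** *Let $p$ be regular and fix $\epsilon>0$. In either signal model:*

*(a) If $m\ge(1+\epsilon)\,c(p)\,r\log(n/r)$, then w.h.p. $x$ is the unique solution of EMaC.*

*(b) If $m\le(1-\epsilon)\,c(p)\,r\log(n/r)$, then w.h.p. $x$ is not a solution of EMaC.*

**Theorem 2.** *Every regular $p$ has $1\le c(p)<\infty$. If $p$ is a product of even unimodal densities, then $c(p)\le(\int\sqrt{pw})^{-2}$. Moreover,*
$$c(w)=1,\qquad 1.112^K\le c(\mathrm{uniform})\le(9/8)^K .$$

In the pruned model, Theorem 1 holds however slowly $r/n$ tends to zero. Hence, for all $\epsilon,\gamma>0$, there is $\rho_0>0$ such that both conclusions hold with probability at least $1-\gamma$ whenever $\log n\le r\le\rho_0n$. Otherwise a sequence of counterexamples would contradict the theorem. In particular, any fixed fraction of the entries suffices to recover a number of off-grid sinusoids proportional to $n$.

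Recovery is stable everywhere above the threshold.

**Theorem 3.** *Under the assumptions of Theorem 1(a), for every $\gamma>0$ there is a constant $C$ such that the following holds with probability at least $1-\gamma$ for large $k$. For every array $x'$ and all data with $\|x^{\rm o}-x'\|_{\ell_2(\Omega)}\le\delta$, every solution $z$ of EMaC-Noisy satisfies*
$$\|\mathcal H(z-x')\|_*\le C\big(\delta+\|\mathcal H(x'-x)\|_*\big).$$

## 5. Evaluating the Threshold

This section proves Theorem 2.

### 5.1 Upper Bounds

Suppose that $\alpha$ and $\alpha'$ are each uniform on $D/2$ and have a joint density. Expanding $\mathcal H_1\phi$ in singular vectors and applying Cauchy–Schwarz to each term gives $|\mathbb E\phi(\alpha+\alpha')|\le\nu(\phi)$. So the density of $\alpha+\alpha'$ is admissible. Independent variables give the profile $w$, and (1) gives $c(p)\le\sigma(w)^2\le1/c_0$.

Now let $\xi$ be uniform on the unit sphere of $\mathbb R^3$. By Archimedes' theorem, $\langle\xi,v\rangle$ is uniform on $[-|v|,|v|]$. For $0<\lambda<1$, choose $v,v'$ with $|v|=|v'|=1/2$ and $|v+v'|=\lambda$. Then $\langle\xi,v\rangle$ and $\langle\xi,v'\rangle$ have a joint density, and their sum is uniform on $[-\lambda,\lambda]$. Mix over $\lambda$ and take independent coordinates. This shows that every product of continuous even unimodal densities vanishing at $\pm1$ is admissible.

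For $p$ as in the theorem, we may therefore take $\ell=\sqrt{pw}/\int\sqrt{pw}$. By (1),
$$\int\frac{|\ell\phi|^2}p=\Big(\int\sqrt{pw}\Big)^{-2}\int w|\phi|^2\le\Big(\int\sqrt{pw}\Big)^{-2}\nu(\phi)^2 .$$
The factor equals $1$ for $p=w$ and $(9/8)^K$ for $p=2^{-K}$.

### 5.2 Lower Bounds

Taking $\phi=1$ gives $\sigma(\ell)^2\ge\int|\ell|^2/p\ge1$ by Cauchy–Schwarz.

For the uniform density, use the damped exponentials $\phi(\tau)=\prod_ie^{\pm\tau_i}/\sinh1$. Each gives a rank-one operator with $\nu(\phi)=1$. The average of $|\phi|^2$ over the signs is $\Phi=\prod_i\cosh(2\tau_i)/\sinh^21$. Hence
$$\sigma(\ell)^2\ge\int\frac{|\ell|^2\Phi}p\ge\Big(\int\frac p\Phi\Big)^{-1}=\Big(\frac2{\sinh^2(1)\arctan(\sinh2)}\Big)^K\ge1.112^K.\qquad\square$$

The usual subgradient $UV^*$ of the nuclear norm corresponds to $\ell=w$. Under uniform sampling, $\sigma(w)^2\ge\int w^2/p=(4/3)^K$. So reaching the threshold requires optimizing over subgradients.

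## 6. Comparison with Total Variation Minimization

Total variation minimization, the measure form of atomic norm minimization, seeks a measure $\varsigma$ on $\mathbb T^K$ of least total variation such that $\int e_f\,d\varsigma(f)$ matches the samples.

**Theorem 4.** *Let $p$ be regular and $m\le(1-\epsilon)r\log(n/r)$. Then w.h.p. the spectral measure of $x$ does not solve the total variation program.*

Thus EMaC with triangular sampling needs, to first order, no more samples than total variation minimization with any regular density.

## 7. Conclusions

EMaC has a sharp threshold at $c(p)\,r\log(n/r)$ samples, and triangular sampling attains the least possible constant, $1$. The results are asymptotic, and we give no rate of convergence.

Three questions remain open. We have only bracketed the constant for uniform sampling. For $r=n^{1-o(1)}$, our proof needs clusters of bounded size. For fixed $r/n$, we determine the transition curve only to first order as $r/n\to0$.

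## Appendix: Proofs of Theorems 1, 3 and 4

We use Bernstein's inequality, symmetrization, Sudakov–Fernique comparison, and the fact that the mean of a seminorm of a centered Gaussian vector is at most a universal constant times its median (Ledoux and Talagrand, 1991). We also use the inequality of Araki and Yamagami (1981):
$$\|(AA^*)^{1/2}-(BB^*)^{1/2}\|_F\le\sqrt2\,\|A-B\|_F .$$

**Reductions.** The expected number of connected sets of $J+1$ frequencies is $O(r(r/n)^{J/2})$. So the independent model coincides w.h.p. with the pruned model for $J>2/\epsilon_0$. We therefore take $J$ finite. Adding samples shrinks the feasible set, so we may also assume
$$m/(rL)\to\mu\in(0,\infty).$$
Constants may depend on all fixed parameters, but not on $k$ or the amplitudes.

**Notation.** Let $\mathcal N=\{h:h|_\Omega=0\}$, and always write $H=\mathcal Hh$. Let $X=\mathcal Hx=U\Sigma V^*$ be a compact SVD, and put $E=UV^*$ and $P=UU^*$. Since $X$ is symmetric, $VV^*=\bar P$. Put $H^\perp=P^\perp H\bar P^\perp$.

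For an array $b$, write
$$b(h)=N^{-1}\sum_tb_th_t,\qquad\|b\|^2=N^{-1}\sum_t|b_t|^2 .$$
For $\kappa<1$, call $b$ *$\kappa$-interior* if $b_t=0$ whenever $|t|_\infty>\kappa k$. Let $\Pi_\kappa$ be the coordinate projection onto $\{a:|a|_\infty\le\kappa k/2\}$.

A matrix $B$ satisfies $\langle B,H\rangle=b(h)$ with $b_t=\sum_{a+a'=t}\bar B_{aa'}$, and $\|b\|\le\|B\|_F$. This array is $\kappa$-interior if $B=\Pi_\kappa B\Pi_\kappa$.

Let $\mathcal G=(2k-1)^{-1}\mathbb Z^K/\mathbb Z^K$, and expand arrays as $h=\sum_{f\in\mathcal G}\hat h(f)e_f$. By Parseval,
$$\|H\|_*\le\|\hat h\|_1\le\|h\|_{\ell_2(\mathcal T)}.\tag{2}$$
Doubling is a bijection modulo $2k-1$, so Parseval also applies with $2f$ in place of $f$, or $2t$ in place of $t$.

Lemmas 5–7 concern deterministic sequences. We apply them by conditioning to random inputs that are independent of the samples used. It suffices that the hypotheses hold in probability: outside events of arbitrarily small probability they hold uniformly, and the lemma applies to the worst sequence of remaining realizations.

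### A. Two Inequalities That Imply Recovery

**Lemma 1 (approximate certificate).** *If $\mu>c(p)$, there is $\varepsilon>0$ such that, for every $\zeta>0$, w.h.p.*
$$|\langle E,H\rangle|\le(1-\varepsilon)\|H^\perp\|_*+\zeta\|H\|_*\quad\text{for all }h\in\mathcal N .$$

**Lemma 2 (transversality).** *For every $\gamma>0$ there is $c>0$ such that, for large $k$ and with probability at least $1-\gamma$, we have $\|H^\perp\|_*\ge c\|H\|_*$ for all $h\in\mathcal N$.*

*Proof of Theorems 1(a) and 3.* Take $\zeta=\varepsilon c/2$. On the events of both lemmas, the subgradient inequality gives
$$\|X+H\|_*-\|X\|_*\ge\operatorname{Re}\langle E,H\rangle+\|H^\perp\|_*\ge\zeta\|H\|_*\qquad(h\in\mathcal N).$$
This proves Theorem 1(a).

For general $h$, apply this to $h-h1_\Omega$ and use (2):
$$\|X+H\|_*-\|X\|_*\ge\zeta\|H\|_*-2\|h\|_{\ell_2(\Omega)}.$$
In Theorem 3, take $h=z-x'$. Then $\|h\|_{\ell_2(\Omega)}\le2\delta$. Since $\|\mathcal Hz\|_*\le\|\mathcal Hx'\|_*$, the left side is at most $2\|\mathcal H(x'-x)\|_*$. $\square$

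Sections B–E develop the tools, and Sections F and G prove the two lemmas.

### B. Geometry of the Signal

Put $s_j=d_j/|d_j|$, and call a frequency *isolated* if its cluster has size one. Define
$$y=\sum_{j\le r}s_je_{f_j},\qquad y^0=\sum_{j\text{ isolated}}s_je_{f_j},\qquad y^\flat_t=y_t\,1\{|y_t|\le L^{1/8}\sqrt r\}.$$
Write $E_0=\mathcal Hy^0=A_0S_0A_0^T$, where $A_0$ has the isolated $u_{f_j}$ as columns and $S_0$ is the diagonal matrix of their phases.

**Lemma 3.**

*(a) $\|(I-\Pi_\kappa)P\|^2\le C(1-\kappa)+o(1)$, with $C$ independent of $\kappa$. Also $\|A_0^*A_0-I\|=o(1)$.*

*(b) There is a constant $R$ such that $\|(I-Q)P\|\le1/10$ for large $k$. Here $Q$ projects onto the span of those $u_f$, $f\in k^{-1}\mathbb Z^K$, for which $f$ is within $R/k$ of a frequency of $x$.*

*(c) $\|E-E_0\|_F^2$, $\|y-y^0\|^2$ and $\|y-y^\flat\|^2$ are $o_P(r)$, and $\|y-y^\flat\|_{\ell_2(\Omega)}=o_P(r)$.*

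*(d) For continuous $F$ on $D$, $(rN)^{-1}\sum_tF(t/k)|y^\flat_t|^2\to\int F$ in probability.*

*Proof.* **One cluster.** Let $q$ be a sum of at most $J$ sinusoids, and put $\|q\|_{\mathcal I}^2=N^{-1}\sum_{a\in\mathcal I}|q(a)|^2$. If $T_v$ is translation by $v\in\mathbb Z^K$, then $\prod_j(1-\overline{e_{f_j}(v)}T_v)$ annihilates $q$. Hence
$$|q(t)|\le2^J\max_{1\le i\le J}|q(t+iv)| .$$
For $t\in\mathcal I$, square this and average over the $v$ with $|v|_\infty\le k/(2J)$ whose coordinates point from $t$ toward the origin. This gives $|q(t)|\le C\|q\|_{\mathcal I}$. The same inequality shows that the maximum of $|q|$ grows by at most $2^J$ from the cube of radius $\rho$ to that of radius $\rho+\lfloor\rho/J\rfloor$. Therefore
$$|q(t)|\le C(1+|t|/k)^{C_1}\|q\|_{\mathcal I}\qquad(t\in\mathbb Z^K).\tag{3}$$

**Different clusters.** Call a Schwartz function band-limited if its Fourier transform has compact support. Let $F$ be real, bounded, compactly supported and Riemann integrable. There are band-limited $F^-\le F\le F^+$ with $\int(F^+-F^-)(1+|\tau|)^{2C_1}$ arbitrarily small.

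To construct them, fix a band-limited $\psi>0$. Squeeze $F/\psi$ between compactly supported continuous functions that are close in $L^1$. Approximate these uniformly within $\epsilon'$ by band-limited functions, add $\pm\epsilon'$, and multiply by $\psi$.

Let $q=\sum_cq_c$ be a combination of the sinusoids of $x$, grouped by cluster. Since $\Delta\to\infty$, Poisson summation gives $\sum_{t\in\mathbb Z^K}F^\pm(t/k)q_c(t)\overline{q_{c'}(t)}=0$ for $c\ne c'$ and large $k$. Together with (3), this gives, uniformly in $q$,
$$\frac1N\sum_tF(t/k)|q(t)|^2=\sum_c\frac1N\sum_tF(t/k)|q_c(t)|^2+o(1)\sum_c\|q_c\|_{\mathcal I}^2.\tag{4}$$
The indicator of $D/2$ gives $\|q\|_{\mathcal I}^2=(1+o(1))\sum_c\|q_c\|_{\mathcal I}^2$. This identity, (3), and (4) for the indicator of $(D/2)\setminus(\kappa D/2)$ prove (a).

**Part (b).** Take a smooth $0\le\chi\le1$ supported inside $D/2$ and equal to one on $\kappa D/2$. Take a band-limited $\psi$ with $|\psi-\chi|\le\epsilon'(1+|\tau|)^{-C_1-K-1}$, and let $R$ exceed its bandwidth. By Poisson summation, the vector
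$$q'(a)=\sum_{v\in\mathbb Z^K}\psi(a/k+v)\,q(a+kv)$$
lies in the range of $Q$. Applying (4) to the translates of $q$, and then (3), gives $\|T_{kv}q\|_{\mathcal I}\le C(1+|v|)^{C_1}\|q\|_{\mathcal I}$. Thus $\|q'-\chi(\cdot/k)q\|_{\mathcal I}\le C\epsilon'\|q\|_{\mathcal I}$. Part (a) now proves (b), if $\epsilon'$ and $1-\kappa$ are small.

**The polar factor.** Let $A$ have as columns the $u_{f_j}$ of the frequencies of $x$, and put $\Gamma=A^*A$. By (4), the eigenvalues of $\Gamma$ are within a factor $1+o(1)$ of those of its cluster blocks. Each block has norm at most $J$.

If a cluster has minimum separation $\rho/k$, the least eigenvalue of its block is at least $c\min(1,\rho)^{2J}$. Indeed, fix $f_j$ in the cluster. For each other $f_i$ in it, choose $v_i$ with $|v_i|_\infty\le k$ and $|e_{f_j-f_i}(v_i)-1|\ge\min(1,\rho)$. The operator $\prod_{i\ne j}(1-\overline{e_{f_i}(v_i)}T_{v_i})$ isolates the $j$th term of $q_c$, and (3) bounds its coefficient.

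Consequently $\Gamma$ is almost surely invertible for large $k$, and
$$\|\log\Gamma\|_F^2\le o(r)+C\sum_{\text{linked }i,j}\log^2\frac{e\Delta}{k|f_i-f_j|_\infty}=o_P(r).$$
The last step holds because each summand has bounded mean, conditionally on the link.

Write $A=\tilde U\Gamma^{1/2}$ with $\tilde U$ an isometry. Let $O_\theta$ be the unitary polar factor of
$$M_\theta=\Gamma^{\theta/2}\operatorname{diag}(d_j)(\Gamma^{\theta/2})^T .$$
Then $O_0=\operatorname{diag}(s_j)$ and $E=\tilde UO_1\tilde U^T$. Differentiate the polar decomposition. In the singular bases of $M_\theta$, with singular values $\lambda_i$, we get
$$\dot O_{ij}=\frac{\dot M_{ij}-\overline{\dot M_{ji}}}{\lambda_i+\lambda_j}.$$
Since $2\dot M=(\log\Gamma)M+M(\log\Gamma)^T$, it follows that $\|\dot O\|_F\le2\|\log\Gamma\|_F$, whatever the amplitudes are.

Also $\|A-\tilde U\|_F\le C\|\log\Gamma\|_F$, and $AO_0A^T-E_0$ has bounded norm and rank $o_P(r)$. Hence $\|E-E_0\|_F^2=o_P(r)$.

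**The arrays.** A band-limited majorant of $1_D$ bounds $\|y-y^0\|^2$ by a constant times the number of linked pairs, which is $o_P(r)$.

For $t\ne0$, $y_t$ is a sum of $r$ independent uniform phases, so $\mathbb E|y_t|^{18}\le Cr^9$. This gives $\mathbb E|y_t-y_t^\flat|^2\le Cr/L^2$. At the origin, $|y_0|^2/N=o(r)$, and $0\notin\Omega$ w.h.p. These facts prove the rest of (c). Finally, (4) gives (d) for $y^0$, and (c) transfers it to $y^\flat$. $\square$

### C. Localization Without Loss

Fix $\kappa<\kappa'<1$. Let $\varphi$ be a smooth even probability density supported in $(\kappa'-\kappa)D/2$, and put $g=\varphi*\varphi$. Define the *envelope* of $h$ at frequency $f$, and an operator $G_f:\mathbb C^{\mathcal I}\to L^2(\kappa D/2)$, by
$$\phi_f(\tau)=\frac1N\sum_tg(\tau-t/k)\overline{e_f(t)}h_t,\qquad(G_fv)(\alpha)=\frac1{\sqrt N}\sum_a\varphi(\alpha-a/k)\overline{e_f(a)}v_a .$$
Then $G_f=G_f\Pi_{\kappa'}$ and $\|G_f\|_F^2\le g(0)$. Put $\lambda=ng(0)/N$, which is bounded above and below.

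**Lemma 4.** *For large $k$:*

*(a) $\|G_fHG_f^T-\mathcal H_\kappa\phi_f\|_*\le n^{-3}\|H\|_*$ for all $f$ and $h$.*

*(b) $\sum_{f\in\mathcal G}G_f^*G_f\preceq\lambda I$. Consequently $\sum_{f\in\mathcal G}\nu_\kappa(\phi_f)\le(\lambda+1)\|H\|_*$.*

*(c) If $\mathcal F$ is $\Delta/k$-separated, then $\sum_{f\in\mathcal F}G_f^*G_f\preceq(1+o(1))I$. Moreover $\|G_fu_f-\mathbf 1\|=o(1)$, and the off-diagonal row and column sums of $(\|G_fu_{f'}\|)_{f,f'\in\mathcal F}$ are $o(1)$.*

*Proof.* (a) The kernel of $G_fHG_f^T$ is obtained from $\phi_f(\alpha+\alpha')$ by replacing $g(\alpha+\alpha'-t/k)$ with the Riemann sum
$$N^{-1}\sum_{a\in\mathbb Z^K}\varphi(\alpha-a/k)\,\varphi(\alpha'-(t-a)/k).$$
Only terms with $a,t-a\in\mathcal I$ contribute. By Poisson summation, the error and all its derivatives in $\alpha,\alpha'$ are $O(k^{-j})$ for every $j$. The nuclear norm of a smooth kernel is bounded by finitely many of its derivatives, and $|h_t|\le N\|H\|_*$.

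(b) By orthogonality of characters, the sum is diagonal, with entries at most $(n/N)\int\varphi^2=\lambda$. For the consequence, apply Cauchy–Schwarz to each rank-one term in the SVD of $H$, and use (a).

(c) By Plancherel, the norm of the sum is at most
$$\sup_\xi\sum_{f\in\mathcal F,\ v\in\mathbb Z^K}|\hat\varphi(k(\xi-f+v))|^2 .$$
The arguments are $\Delta$-separated, $|\hat\varphi|\le1$, and $\hat\varphi$ decays rapidly. So this is at most $1+o(1)$. Poisson summation writes $G_fu_{f'}(\alpha)$ as the sum over $v$ of $\hat\varphi(k(f'-f+v))$ times unimodular factors. The term with $f'=f$ and $v=0$ equals one. The remaining claims follow from the same decay. $\square$

We will form matrices $Z=\sum_fG_f^*Z_f\bar G_f$ from bounded operators $Z_f$. They satisfy $Z=\Pi_{\kappa'}Z\Pi_{\kappa'}$ and
$$\langle Z,H\rangle=\sum_f\langle Z_f,G_fHG_f^T\rangle .$$
Suppose that $\sum_fG_f^*G_f\preceq\lambda'I$. Factoring $Z$ through $\bigoplus_fZ_f$ gives, for every orthogonal projection $P'$,
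$$\|Z\|\le\lambda'\max_f\|Z_f\|,\qquad\|P'Z\|_F^2,\ \|Z\bar P'\|_F^2\le\lambda'\sum_f\|Z_f\|^2\|G_fP'\|_F^2.\tag{5}$$

### D. Removing Small Residuals

**Lemma 5.** *Let $b$ be $\kappa$-interior with $\|b\|^2=o(r)$. For every $\mu>0$ and $\zeta>0$, w.h.p. $|b(h)|\le\zeta\|H\|_*$ for all $h\in\mathcal N$.*

*Proof.* Take equally spaced numbers $\kappa<\kappa_1<\kappa_2<\kappa_3<1$, and use Section C with the pair $(\kappa_2,\kappa_3)$. The function $\chi=1_{\kappa_1D}*g$ equals one on $\kappa D$ and vanishes outside $\kappa_2D$. Put $h'=\chi(\cdot/k)h$. Then $\widehat{h'}(f)=(N/n)\int_{\kappa_1D}\phi_f$, so (1) and Lemma 4(b) give
$$\|\widehat{h'}\|_1\le C\|H\|_* .$$
Also $b(h)=\sum_{f\in\mathcal G}z_f\widehat{h'}(f)$, where $z_f=b(e_f)$. By Parseval, $s:=\max(1,\|z\|_2^2)=o(r)$.

We describe one step of an iteration. Suppose that a vector $z$ has $\|z\|_1\le a$ and $\|z\|_2^2\le a$. Put $\tilde z_t=\sum_fz_f\overline{e_f(t)}$ and $\mathcal A=\{t:|t|_\infty\le\kappa_2k\}$. On $\mathcal A$ we have $np_n\ge c$. With $m'$ fresh samples, set
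$$v_f=\frac1n\sum_{t\notin\mathcal A}\tilde z_te_f(t)+\frac1{m'}\sum_i1_{\mathcal A}(t_i)\frac{\tilde z_{t_i}e_f(t_i)}{np_n(t_i)} .$$
Then $\mathbb Ev=z$, and $\sum_fv_f\widehat{h'}(f)=0$ for $h\in\mathcal N$. The random summands are bounded by $Ca$ and have variance at most $Ca$.

Let $z^+$ keep the entries of $z-v$ that exceed $\theta\in(0,1]$ in modulus. If $m'\theta^2\ge a$, Bernstein's inequality gives
$$\mathbb E(\|z^+\|_1+\|z^+\|_2^2)\le Cn\exp(-cm'\theta^2/a).$$

Assume $\zeta<1$. First discard the entries of the original $z$ of modulus at most $\zeta$. The remainder satisfies the hypothesis with $a_0=s/\zeta$. At step $j\ge0$, use
$$a_j=8^{-j}a_0,\qquad\theta_j=2^{-j-1}\zeta,\qquad m_j=\Big\lceil C\theta_j^{-2}a_j\log\frac n{\theta_ja_{j+1}}\Big\rceil .$$
By Markov's inequality, $z^+$ satisfies the hypothesis with $a_{j+1}$, except with probability $\theta_j$. Stop when $a_j\le\zeta$, and discard the remainder.

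The number of samples used is $O_\zeta(s\log(n/s))=o(rL)$. The discarded vectors have total sup norm at most $3\zeta$. Hence, with probability at least $1-\zeta$, we have $|b(h)|\le C\zeta\|H\|_*$ on $\mathcal N$. Since $\zeta$ is arbitrary, the lemma follows. $\square$

### E. One Round of Sampling at the Sharp Constant

**Lemma 6.** *Let $P'$ be an orthogonal projection of rank $O(r)$. Let $b=b'+b''$, where $b'$ and $b''$ are $\kappa$-interior, $\max_t|b'_t|=O(L^{1/8}\sqrt r)$ and $\|b''\|^2=o(r)$. Suppose that*
$$\limsup\frac1{rN}\sum_t\frac{|b'_t\,\phi(t/k)|^2}{p(t/k)}\le\sigma^2\nu_\kappa(\phi)^2\quad\text{for every smooth }\phi.\tag{6}$$
*Fix $\theta>\sigma/\sqrt\mu$ and $\zeta>0$. Then w.h.p. there is a matrix $Z$ with $P'Z=0$, $Z\bar P'=0$ and $\|Z\|\le\theta$, such that*
$$|b(h)-\langle Z,H\rangle|\le\zeta\|H\|_*\quad\text{for all }h\in\mathcal N .$$

*Proof.* By Lemma 5, we may assume $b=b'$. It suffices to prove the claim along a further subsequence of every subsequence. So assume that the measures $(rN)^{-1}\sum_t|b_t|^2p(t/k)^{-1}\delta_{t/k}$ converge weakly to a measure $\omega$ on $\kappa D$.

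Fix a small $\varepsilon>0$ and put $m'=\lfloor(1-\varepsilon)m\rfloor$. The centered functional
$$\xi(h)=b(h)-\frac1{m'}\sum_{i\le m'}\frac{b_{t_i}h_{t_i}}{Np_n(t_i)}$$
equals $b(h)$ on $\mathcal N$.

**Decomposition by frequency.** Use Section C with a pair $(\kappa_1,\kappa_2)$, where $\kappa<\kappa_1$. Partition $\kappa D$ into finitely many small cells $D_s$ whose relative boundaries are $\omega$-null. Let $\omega_s$ be the normalized restriction of $\omega$ to $D_s$. If $\omega(D_s)=0$, take any probability measure on $D_s$.

For $t/k\in D_s$, put $s(t)=s$ and
$$\gamma_t=g(0)\Big/\int g(\tau-t/k)\,d\omega_s(\tau).$$
If the cells are small enough, then $1\le\gamma_t\le1+\varepsilon$. Fourier inversion gives
$$h_t=\lambda^{-1}\gamma_t\sum_{f\in\mathcal G}e_f(t)\,\omega_{s(t)}(\phi_f).$$
Therefore $\xi(h)=\lambda^{-1}\sum_f\xi_f(\phi_f)$, where $\xi_f(\phi)$ is the value of $\xi$ on the array $t\mapsto\gamma_te_f(t)\omega_{s(t)}(\phi)$. Put
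$$\rho_f=\sup\{|\xi_f(\phi)|:\nu_{\kappa_1}(\phi)\le1\}.$$

**The tail of $\rho_f$.** By (1), the vectors $v=(\omega_s(\phi))_s$ with $\nu_{\kappa_1}(\phi)\le1$ form a bounded, convex, balanced set in a fixed finite dimension. This set lies in $1+\varepsilon$ times the convex hull of one of its finite subsets $\mathcal V$.

For $v\in\mathcal V$, put $q(t)=b_t\gamma_tv_{s(t)}/(Np_n(t))$. Then $|q|=O(L^{1/8}\sqrt r)=o(r)$. By Jensen's inequality and (6), $\sum_s\omega(D_s)|v_s|^2\le\sigma^2$. Hence
$$\mathbb E|q(t_1)|^2\le\big((1+\varepsilon)^2\sigma^2+o(1)\big)r .$$
The variance of $\operatorname{Re}(qe_f)(t_1)$ is at most $\frac12\mathbb E|q|^2+\frac12|\mathbb Eq^2e_{2f}|$. Parseval gives
$$\sum_{f\in\mathcal G}|\mathbb Eq^2e_{2f}|^2\le CL^{1/2}r^2 .$$
So, outside a deterministic set of $O(L^{1/2})=o(r)$ frequencies, $|\mathbb Eq^2e_{2f}|\le\varepsilon r$ for all $v\in\mathcal V$. For such $f$, Bernstein's inequality gives
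$$\mathbb P(\rho_f>\theta)\le|\mathcal V|\exp\Big(-\frac{m'\theta^2}{(1+\varepsilon)^2\big((1+\varepsilon)^2\sigma^2+2\varepsilon\big)r}\Big)\le Ce^{-(1+c)L}.$$
The last step holds with $c>0$ for small $\varepsilon$, because $\mu\theta^2>\sigma^2$.

For every $f$, Bernstein's inequality also gives $\mathbb E\rho_f^j\le C_jL^{-j/2}$. By Hölder's inequality and $ne^{-L}=r$,
$$\mathbb E\sum_f\rho_f^2\,1\{\rho_f>\theta\}=o(r).\tag{7}$$

**Construction of $Z$.** By Hahn–Banach, there are operators $Z_f$ with $\|Z_f\|=\rho_f$ and $\langle Z_f,\mathcal H_{\kappa_1}\phi\rangle=\xi_f(\phi)$. Split
$$\lambda^{-1}\sum_fG_f^*Z_f\bar G_f=Z'+Z'',$$
where $Z'$ contains the terms with $\rho_f\le\theta$. Lemma 4(a) gives $\xi(h)=\langle Z'+Z'',H\rangle+o(1)\|H\|_*$. By (5) and (7), $\|Z'\|\le\theta$ and $\|Z''\|_F^2=o_P(r)$.

Put $\Pi=\Pi_{\kappa_2}$, let $P''$ project onto the range of $\Pi P'$, and set
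$$Z=(I-P'')Z'(I-\bar P'').$$
Then $Z=\Pi Z\Pi$, so $P'Z=0$ and $Z\bar P'=0$. By (5), $\|Z'-Z\|_F^2$ is bounded by $C\sum_f\rho_f^2\|G_fP''\|_F^2$, whose mean is $O(r/L)$.

Thus $B=Z'+Z''-Z$ satisfies $B=\Pi B\Pi$ and $\|B\|_F^2=o_P(r)$. It depends only on the first $m'$ samples. Apply Lemma 5 to it, using the remaining samples. $\square$

### F. Proof of Lemma 1

Choose an admissible $\ell$ and $\varepsilon\in(0,1)$ with
$$\sigma(\ell)+\varepsilon c_0^{-1/2}<(1-\varepsilon)\sqrt\mu.\tag{8}$$
Take $\kappa$ close to one, and then $\kappa'>\kappa$ very close to $\kappa$. Use Section C with this pair, and put $\Pi=\Pi_{\kappa'}$. Below, $\eta$ denotes bounds that hold for large $k$ and tend to zero as $\kappa\uparrow1$. In matrix identities, $O(\eta)$ refers to the operator norm.

**A near-subgradient with profile $\ell$.** Put $\ell_\kappa=\kappa^{-K}\ell(\cdot/\kappa)$, extended by zero. Since $\nu(\phi(\kappa\,\cdot))=\kappa^{-K}\nu_\kappa(\phi)$, admissibility and Hahn–Banach give an operator $\Lambda$ with
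$$\|\Lambda\|\le\kappa^{-K},\qquad\langle\Lambda,\mathcal H_\kappa\phi\rangle=\int\ell_\kappa\phi .$$
Taking $\phi=1$ shows that $\langle\mathbf 1,\Lambda\mathbf 1\rangle=1$. Set
$$Y_0=\sum_{j\text{ isolated}}s_jG_{f_j}^*\Lambda\bar G_{f_j},\qquad Y=(1-\varepsilon)Y_0+\varepsilon\,\Pi E_0\Pi .$$
Lemma 4(c), (5) and Schur's test give
$$\|Y_0\|\le1+\eta,\qquad\|A_0^*Y_0\bar A_0-S_0\|=o(1).$$
Also $\|Y_0\|_*\le r\kappa^{-K}g(0)$.

For a unit vector $v$, expanding the square and using Lemma 3(a) gives $\|Y_0\bar A_0v-A_0S_0v\|^2\le\eta$. The same holds for $Y_0^T$. Also $\Pi E_0\Pi=E_0+O(\eta)$, by Lemma 3(a). If $P_0$ projects onto the range of $A_0$, it follows that
$$Y=E_0+(1-\varepsilon)P_0^\perp Y_0\bar P_0^\perp+O(\eta).$$

Put $W=(1-\varepsilon)P^\perp Y_0\bar P^\perp$ and $B=Y-E-W$. The projection $P-P_0$ has rank $o_P(r)$. So, by Lemma 3(c), $B=B'+O(\eta)$ with $\|B'\|_F^2=o_P(r)$.

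Both $Y$ and $Y_0$ are unchanged by multiplication by $\Pi$ on either side. Lemma 3(a) therefore gives $B=\Pi B\Pi+O(\eta)$, and so $B=\Pi B'\Pi+O(\eta)$. By Lemma 5, w.h.p.
$$|\langle B,H\rangle|\le\eta\|H\|_*\qquad(h\in\mathcal N).\tag{9}$$

**The variance of $Y$.** Put
$$\tilde\ell=(1-\varepsilon)\,\ell_\kappa*g+\varepsilon w_{\kappa'} .$$
This function is continuous and supported in $\kappa'D$. By Lemma 4(a), and by counting the entries of $\Pi E_0\Pi$ on each skew diagonal,
$$\langle Y,H\rangle=b(h)+o(1)\|H\|_*,\qquad b_t=\big(\tilde\ell(t/k)+O(1/k)\big)\overline{y_t^0},$$
where $b$ is $\kappa'$-interior. Take $b'_t=\tilde\ell(t/k)\overline{y^\flat_t}$. By Lemma 3(c) and (d), $\|b-b'\|^2=o_P(r)$, and the sum in (6) converges to $\int|\tilde\ell\phi|^2/p$.

Let $v\in\operatorname{supp}g$. By regularity of $p$ and the choice of $\kappa'$, we have $p(\kappa\tau+v)\ge(1-\eta)p(\tau)$ on $D$. Also $\kappa D/2+v/2\subset\kappa'D/2$. Hence
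$$\int\frac{|\ell_\kappa(\tau-v)\phi(\tau)|^2}{p(\tau)}\,d\tau\le(1+\eta)\sigma(\ell)^2\,\nu\big(\phi(\kappa\,\cdot+v)\big)^2\le(1+\eta)\sigma(\ell)^2\nu_{\kappa'}(\phi)^2 .$$
By (1), $\int|w_{\kappa'}\phi|^2/p\le c_0^{-1}\nu_{\kappa'}(\phi)^2$. Minkowski's inequality and (8) now show that (6) holds, with $\kappa'$ in place of $\kappa$, for some $\sigma<(1-\varepsilon)\sqrt\mu$.

**Conclusion.** Let $W_1$ keep the singular values of $W$ that exceed $1-\kappa$. Since $\|W\|_*=O(r)$, it has rank $O(r)$. Let $P'$ project onto the sum of the ranges of $P$, $W_1$ and $W_1^T$. Apply Lemma 6 with $\theta=1-\varepsilon$.

The resulting $Z$ has row and column spaces orthogonal to those of $W_1$. Thus $\|Z-W_1\|\le1-\varepsilon+\eta$. Moreover $Z-W_1=P^\perp(Z-W_1)\bar P^\perp$. Using $E=Y-W-B$ and (9), we get, w.h.p. and for all $h\in\mathcal N$,
$$|\langle E,H\rangle|\le|\langle Z-W_1,H\rangle|+\eta\|H\|_*\le(1-\varepsilon)\|H^\perp\|_*+2\eta\|H\|_* .$$
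Choose $\kappa$ so that $2\eta\le\zeta$. $\square$

### G. Proof of Lemma 2

The usual matrix concentration argument would need order $r\log r$ samples, which we may not have. We use the randomness of the frequencies instead.

It suffices to show the following for every sequence $\epsilon_k\to0$: w.h.p. no $h\in\mathcal N$ has $\|H\|_*=1$ and $\|H^\perp\|_*\le\epsilon_k$. Fix $\Pi=\Pi_\kappa$ with $\|(I-\Pi)P\|\le1/10$, and take $R\ge1$ and $Q$ from Lemma 3(b).

**Hiding the frequencies in a larger set.** Partition $\mathbb T^K$ into equal cubes of side between $R/k$ and $2R/k$. A Poisson process of total intensity $2r$ meets a given cube with probability $\pi\to0$.

Fix a large $T$. Mark each cube independently with probability $T\pi$. Fill each marked cube with a Poisson configuration conditioned to be nonempty, and call the union $\mathcal X'$. Then keep each marked cube independently with probability $1/T$.

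The kept points form a Poisson process of total intensity $2r$. We can therefore couple the signal frequencies to lie among them w.h.p. By Chebyshev's inequality, $|\mathcal X'|\le3Tr$ w.h.p.

Let $P'$ project onto $\operatorname{span}\{u_f:f\in\mathcal X'\}$, and define
$$\mathcal B=\{H:\ h\in\mathcal N,\ \|H\|_*\le1,\ \|(I-P')H(I-\bar P')\|_*\le\epsilon_k\}.$$
Under the coupling, $\mathcal B$ contains every matrix that we want to exclude. It does not depend on which marked cubes are kept.

For a marked cube $c$, let $Q_c$ project onto the span of the orthonormal vectors $u_f$ with $f\in k^{-1}\mathbb Z^K$ within $R/k$ of $c$. These projections have bounded rank, and $\sum_cQ_c\preceq4^KI$. Let $Q'$ project onto the sum of their ranges, so that $\operatorname{tr}Q'=O(r)$.

**The set $\mathcal B$ has small Gaussian width.** Let $\Xi$ be an independent $N\times N$ standard complex Gaussian matrix. Write $\langle\Xi,Q'\Pi H\rangle=b(h)$.

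The array $b$ is $(1+\kappa)/2$-interior. Each $b_t$ is a centered Gaussian of variance at most $\operatorname{tr}Q'$, because a skew diagonal meets each column at most once. Thus $\|b\|^2=O_P(r)$, and the entries above $L^{1/8}\sqrt r$ contribute $o_P(r)$. By the pointwise bound in (1), condition (6) holds for a slightly larger interior parameter, with $\sigma=O_P(1)$.

Lemma 6 now gives $\sup_{\mathcal B}|b(h)|\to0$ in probability. Given $\Omega$ and $\mathcal X'$, this supremum is a seminorm of $\Xi$. Comparing its mean with its median gives
$$\mathbb E_\Xi\sup_{H\in\mathcal B}|\langle\Xi,Q'\Pi H\rangle|=o_P(1).\tag{10}$$

**No element of $\mathcal B$ concentrates on the kept cubes.** Put
$$M(H)=(Q'\Pi HH^*\Pi Q')^{1/2},\qquad F_c(H)=\operatorname{tr}Q_cM(H).$$
On $\mathcal B$, we have $F_c\ge0$ and $\sum_cF_c\le4^K$. The Araki–Yamagami inequality gives
$$\sum_c|F_c(H)-F_c(H')|^2\le C\|Q'\Pi(H-H')\|_F^2 .$$
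Condition on $\Omega$ and $\mathcal X'$, and let the $g_c$ be independent standard normal variables. Symmetrization, Sudakov–Fernique comparison and (10) yield
$$\mathbb E\sup_{\mathcal B}\sum_{c\text{ kept}}F_c\le\frac{4^K}T+C\,\mathbb E\sup_{\mathcal B}\sum_cg_cF_c\le\frac{4^K}T+o_P(1).$$
So the first supremum is at most $1/100$, except with probability $100\cdot4^K/T+o(1)$.

Under the coupling, $Q\preceq Q'$ and $Q\preceq\sum_{c\text{ kept}}Q_c$. On the above event, every $H\in\mathcal B$ therefore satisfies
$$\|Q\Pi H\|_*=\|QM(H)\|_*\le\big(\operatorname{tr}QM(H)\cdot\operatorname{tr}M(H)\big)^{1/2}\le1/10 .$$
The identity $P=P(I-\Pi)+P(I-Q)\Pi+PQ\Pi$ gives $\|PH\|_*\le3/10$. Since $H$ is symmetric, also $\|H\bar P\|_*\le3/10$. A matrix of the excluded kind would thus satisfy $1=\|H\|_*\le3/5+\epsilon_k$, which is impossible for large $k$. Let $T\to\infty$. $\square$

### H. Failure Below the Threshold

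**Lemma 7.** *Let $\beta$ be an array with $\|\beta\|_\infty=O(L^{1/8}r^{-1/2})$ and $\limsup m\,\mathbb E|\beta(t_1)|^2/L<1$. Then there is an array $z$ with $z=\beta$ on $\Omega$ and $\|\hat z\|_1\le1+o_P(1)$.*

*Proof.* Choose $\gamma>0$ with $m\,\mathbb E|\beta|^2\le(1-3\gamma)L$ for large $k$, and put $T=e^{(1-\gamma)L}$. For $f\in\mathcal G$, let
$$\xi_i(f)=2\operatorname{Re}\big(\beta(t_i)\overline{e_f(t_i)}-\mathbb E\,\beta\bar e_f\big).$$
These variables are centered and uniformly $o(1)$. Define a stopped Riesz product, pointwise in $f$, by
$$\pi_0=1,\qquad v_i=\pi_{i-1}1\{\pi_{i-1}\le T\},\qquad\pi_i=\pi_{i-1}+v_i\xi_i .$$
For each $f$, this is a positive martingale of mean one, bounded by $2T$. Hence $\mathbb E\pi_i(f)^2\le2T$.

For a function $q$ on $\mathcal G$, write $\check q=n^{-1}\sum_fq(f)e_f$. The array $\check\pi_m$ has nonnegative Fourier coefficients with sum $\check\pi_m(0)$. We show that this sum is close to one and that $\check\pi_m$ nearly interpolates $\beta$.

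**Little mass is stopped.** By Parseval, $|\mathbb E\beta^2\bar e_{2f}|\le1/m$ for all but $O(L^{5/2})$ frequencies. For the other frequencies,
$$\tfrac m2\,\mathbb E\xi_1(f)^2\le(1-3\gamma)L+1 .$$
Taylor's formula gives $\mathbb E(1+\xi_1)^{1+\gamma}\le1+\frac12\gamma(1+\gamma+o(1))\mathbb E\xi_1^2$. Therefore
$$\mathbb E\,\pi_m1\{\pi_m>T\}\le T^{-\gamma}\,\mathbb E\pi_m^{1+\gamma}\le e^{-\gamma^2L}.$$
At the exceptional frequencies the left side is at most one. Since $n\ge e^L$, for some $c>0$ we have
$$\frac1n\sum_f\pi_m(f)1\{\pi_m(f)>T\}=O_P(e^{-cL}).\tag{11}$$

**Interpolation.** Suppose that $q$ and $t$ are determined by $t_1,\dots,t_{j-1}$, and that $|q|\le\pi_{j-1}$. By Parseval and $p_n\le C/n$, each of $\check q(t\pm t_j)$ and $\check q(2t_j)$ has second moment at most $CT/n$.

For such $t$, the increment $\check\pi_j(t)-\check\pi_{j-1}(t)$ is the conditionally centered version of
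$$\beta(t_j)\check v_j(t-t_j)+\overline{\beta(t_j)}\,\check v_j(t+t_j).$$
It is therefore a martingale difference with second moment at most $C\|\beta\|_\infty^2T/n$. Note that
$$m\|\beta\|_\infty^2=O(L^{5/4}),\qquad mT/n=O(Le^{-\gamma L}).$$
Taking $t=0$, Doob's inequality and (11) give
$$\max_i|\check\pi_i(0)-1|+\max_i|\check v_i(0)-1|=O_P(e^{-cL}).\tag{12}$$

Now split $\check\pi_m(t_i)$ into three parts.

- The term $\check\pi_{i-1}(t_i)$ has second moment $O(T/n)$.
- The $i$th increment equals $\beta(t_i)\check v_i(0)+\overline{\beta(t_i)}\check v_i(2t_i)-\check q(t_i)$, where $q(f)=2v_i(f)\operatorname{Re}\mathbb E\beta\bar e_f$. Its last two terms have second moment $O(T/n)$.
- The later increments sum to a variable with second moment $O(L^{5/4}T/n)$.

Hence
$$\mathbb E\sum_i|\check\pi_m(t_i)-\beta(t_i)\check v_i(0)|^2=O(L^{9/4}e^{-\gamma L}).$$
With (12), this gives $\|\check\pi_m-\beta\|_{\ell_2(\Omega)}=o_P(1)$. Take $z=\check\pi_m+(\beta-\check\pi_m)1_\Omega$, and use (2) and (12). $\square$

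Let $\psi$ be a polynomial, and let $M>\sqrt\mu\,\|\psi\|_{L^2(p)}$. By Lemma 3(d), Lemma 7 applies to $\beta=\psi(\cdot/k)y^\flat/(Mr)$. Correct the difference between $y^\flat$ and $y$ on $\Omega$, using Lemma 3(c) and (2). We obtain, w.h.p., an array $z$ with
$$z=\psi(\cdot/k)\,y\ \text{ on }\Omega,\qquad\|\hat z\|_1\le(M+o(1))r.\tag{13}$$

*Proof of Theorem 1(b).* Suppose that $x$ solves EMaC with probability bounded away from zero along a subsequence. We show that $\mu\ge c(p)$.

When $x$ is a solution, there is a subgradient $Y$ of the nuclear norm at $X$ with $\langle Y,H\rangle=0$ for all $h\in\mathcal N$. It satisfies $\|Y\|\le1$ and $PY\bar P=E$. Define a linear functional on polynomials by
$$\ell_k(\phi)=r^{-1}\big\langle Y,\mathcal H(\phi(\cdot/k)\,y)\big\rangle .$$
It has three properties.

1. Multiplying an array by $e_f$ preserves its Hankel nuclear norm. So (1) gives $|\ell_k(\phi)|\le\nu(\phi)+o(1)$.
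2. We have $\|\mathcal Hy-E_0\|_*=o_P(r)$, and $\langle Y,E_0\rangle=\langle E,E_0\rangle=r+o_P(r)$ by Lemma 3(c). So $\ell_k(1)=1+o_P(1)$.
3. In $\ell_k(\phi\psi)$ we may replace $\psi(\cdot/k)y$ by the array $z$ of (13). So $|\ell_k(\phi\psi)|\le M\nu(\phi)+o(1)$ w.h.p.

Consider the countably many $\phi,\psi$ with Gaussian-rational coefficients and the rational values of $M$. By a diagonal argument, there are successful realizations along which all these estimates hold and $\ell_k$ converges on every monomial. By continuity in each finite-dimensional space of polynomials, the limit satisfies
$$\ell_\infty(1)=1,\qquad|\ell_\infty(\phi)|\le\nu(\phi),\qquad|\ell_\infty(\phi\psi)|\le\sqrt\mu\,\nu(\phi)\|\psi\|_{L^2(p)}$$
for all polynomials $\phi$ and $\psi$.

Take $\phi=1$. The Riesz representation theorem gives $\ell_\infty(\psi)=\int\ell\psi$ with $\int|\ell|^2/p<\infty$. In particular $\ell\in L^1(D)$. For general $\phi$, the supremum over $\psi$ gives
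$$\int|\ell\phi|^2/p\le\mu\,\nu(\phi)^2 .$$
Polynomials are dense in every $C^j(D)$, so these bounds extend to all smooth $\phi$. Thus $\ell$ is admissible and $\sigma(\ell)^2\le\mu$. $\square$

*Proof of Theorem 4.* Here $\mu<1$, so we may use (13) with $\psi=1$ and $M<1$. The measure
$$\varsigma'=\sum_{f\in\mathcal G}\hat z(f)\delta_f-\sum_{j\le r}s_j\delta_{f_j}$$
has zero samples on $\Omega$. For $0<\theta<\min_j|d_j|$, add $\theta\varsigma'$ to the spectral measure of $x$. Only $o_P(r)$ frequencies were pruned, so the total variation changes by at most $\theta(M-1+o_P(1))r$. This is negative w.h.p. $\square$
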